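\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{alphtheo}{Theorem}\renewcommand{\thealphtheo}{\Alph{alphtheo}}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\cO}{\mathcal O}\newcommand{\E}{\overline E}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Demailly's theorem for orbifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana, Darondeau and Rousseau found orbifold pairs of general type that carry
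no orbifold jet differential. We show that this failure disappears if one uses
all the logarithmic jet differentials that are holomorphic along orbifold curves.
These form a larger sheaf than the one studied so far. For integral
multiplicities, and in every dimension, we prove that its number of sections is
asymptotically governed by the volume of $K_X+\Delta$. It follows that a pair is
of general type if and only if it carries such a differential vanishing on an
ample divisor, even when all multiplicities equal $2$. As an application, every
non-special projective manifold carries holomorphic jet differentials.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orbifold curves and jet differentials}
Let $X$ be a complex projective manifold of dimension $n\geq1$ and let
$D=\sum\Delta_i$ be a simple normal crossing divisor. Assigning multiplicities
$m_i\in\Z_{\geq2}\cup\{\infty\}$ to its components gives a \emph{smooth orbifold
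pair} $(X,\Delta)$, where
\[
\Delta=\sum_i(1-1/m_i)\,\Delta_i .
\]
The pair is \emph{of general type} when $K_X+\Delta$ is big. An \emph{orbifold
curve} is a holomorphic map from a disc or from $\C$ to $X$, not contained in $D$,
all of whose contacts with $\Delta_i$ have order at least $m_i$. The central
problem on these curves is Campana's extension \cite{Ca04} of the
Green--Griffiths--Lang conjecture.

\begin{conj}
On a pair of general type, the nonconstant orbifold entire curves all lie in one
proper algebraic subset.
\end{conj}

When $\Delta=0$, the basic result valid in all dimensions is the following.

\begin{theo}[Demailly \cite{Dem11}]
A projective manifold of general type has a nonzero jet differential vanishing on
an ample divisor.
\end{theo}

Campana, Darondeau and Rousseau \cite{CDR} asked whether this extends to pairs.
They introduced the algebra of jet differentials generated, in coordinates adapted
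to $D$, by the elements
\begin{equation}\label{eq:cdr}
z_i^{-(1-j/m_i)^+}\,d^jz_i ,
\end{equation}
and proved that for this algebra the answer is negative. If $D\subset\mathbb P^n$
is smooth, of any degree $d\geq3$, and has multiplicity $m\leq n$, there is no
nonzero section of positive weight. They gave related examples on abelian varieties
and on K3 surfaces. The cause is visible in \eqref{eq:cdr}: derivatives of order
$j\geq m_i$ ignore $\Delta_i$, whereas Demailly's proof relies on derivatives of
very high order.

\subsection{Main results}
The motivation for \eqref{eq:cdr} is that these elements stay bounded along
orbifold curves. We take this property as the definition. Let $\E_{k,N}$ be the
sheaf of logarithmic jet differentials of order $k$ and weight $N$ that are
holomorphic along every germ of orbifold curve. Because orders of contact are
integers, cancellations make it larger than \eqref{eq:cdr} suggests
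(Example~\ref{ex:m2}). For this sheaf Demailly's theorem holds with no restriction
on the size of the multiplicities.

\begin{alphtheo}\label{th:A}
A smooth orbifold pair $(X,\Delta)$ is of general type if and only if there are
integers $k,N\geq1$, an ample line bundle $A$ and a nonzero section
\[
P\in H^0(X,\E_{k,N}\otimes A^{-1}).
\]
Every orbifold entire curve $f$ then satisfies $P(j_kf)\equiv0$.
\end{alphtheo}

In particular the theorem applies to the examples of general type just recalled.
Rational multiplicities may be rounded up without changing the orbifold curves or
destroying general type, so the existence statement covers them too.

Theorem~\ref{th:A} comes from an exact asymptotic count. Let $\rho$ be the rank of
$\E_{k,N}$, and put
\[
h_k=1+\frac12+\dots+\frac1k,\qquad M=\Bigl\lfloor\frac{Nh_k}{nk}\Bigr\rfloor .
\]
Throughout, $o(1)$ denotes a quantity $\eta_{k,N}$ with
$\lim_{k\to\infty}\limsup_{N\to\infty}|\eta_{k,N}|=0$.

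\begin{alphtheo}\label{th:B}
For every smooth orbifold pair $(X,\Delta)$ and every $\Q$-divisor $F$,
\[
h^0\bigl(X,\E_{k,N}\otimes\cO(\lfloor-MF\rfloor)\bigr)
=\rho\,\frac{M^n}{n!}\,\bigl(\vol(K_X+\Delta-F)+o(1)\bigr).
\]
In particular,
\[
h^0(X,\E_{k,N})=\frac{N^{(k+1)n-1}}{(k!)^n\,((k+1)n-1)!}\,
\frac{(\log k)^n}{n!}\,\bigl(\vol(K_X+\Delta)+o(1)\bigr).
\]
\end{alphtheo}

For the algebra \eqref{eq:cdr}, the corresponding term of the Euler characteristic
involves only $K_X+\lfloor\Delta\rfloor$ \cite[\S3.6]{CDR}. Theorem~\ref{th:B}
recovers the whole boundary.

The lower bound is proved by linear algebra, without Morse inequalities. We reduce
the definition of $\E_{k,N}$ to finitely many conditions along divisors. Each of
them holds on an explicit subspace of one finite-dimensional space of rational jet
differentials, and each of these subspaces has almost full dimension. For
$\Delta=0$ this is a short proof of Demailly's theorem.

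\subsection{Earlier work}
Campana, Darondeau, Demailly and Rousseau \cite{CDDR} proved the logarithmic form
of Demailly's theorem, and the existence of sections of \eqref{eq:cdr} under
numerical conditions on degrees and multiplicities. Cadorel \cite{Cad} gave an
algebraic proof of the compact case.

In dimension two the Conjecture follows from the second main theorem recently
announced by Guo, Hou and Xie \cite{GHX1,GHX2}. Their first step
\cite[Theorem~2.1]{GHX2} shows that a Zariski dense curve on a surface which
violates the truncated second main theorem satisfies a differential equation.
Theorem~\ref{th:A} gives one equation for all orbifold curves, in any dimension.
It does not prove the Conjecture, which we leave open for $n\geq3$.

Several ideas below are borrowed. Averaging over jet orders is due to Demailly
\cite{Dem11}. The concentration of the row degrees of a typical monomial, and the
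use of one auxiliary polynomial for a finite list of bases, are described in
\cite[\S1.4]{GHX2}, where the former is credited to work of OpenAI on Witt jets.
Writing an integer $\geq m$ as a sum of integers between $m$ and $2m-1$ is the
usual device for $m$-full numbers and Campana points; compare \cite{BJ}. The
``if'' part of Theorem~\ref{th:A} rests, as in \cite{CDR}, on a theorem of Campana
and P\u{a}un \cite{CP}.

\subsection{The core map}
Let $Y$ be a projective manifold that is not special. By \cite{Ca04}, its core map
has a model
\[
Y\xleftarrow{\ u\ }Y'\xrightarrow{\ c\ }X
\]
with the following properties. The varieties $Y'$ and $X$ are smooth and
projective, $\dim X>0$, and $u$ is birational. Every prime divisor whose image
under $c$ has codimension at least two is contracted by $u$. Finally, give each
prime divisor $\Gamma\subset X$ the least multiplicity of a component of
$c^*\Gamma$ dominating $\Gamma$. The resulting orbifold base $(X,\Delta)$ is a
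smooth pair of general type.

\begin{alphtheo}\label{th:C}
In this situation, for some $k,N\geq1$ and some ample line bundle $A$ on $X$, the
bundle $E_{k,N}\Omega_{Y'}\otimes c^*A^{-1}$ has a nonzero section that vanishes on
every Zariski dense entire curve. In particular, a projective manifold with no
nonzero holomorphic jet differential of positive weight is special.
\end{alphtheo}

The multiplicities of the orbifold base are minima, not greatest common divisors.
Thus $c$ need not factor through the root stack of $(X,\Delta)$, and Demailly's
theorem on that stack would not suffice here.

\section{Orbifold jet bundles}

\subsection{Definition}
For a function $a$ and a germ of curve $\gamma$, we write $d^ja$ for the
coefficient of $t^j$ in $a(\gamma(t))$. Put $\K=\C(X)$ and fix a transcendence
basis $x_1,\dots,x_n$. The rational jet differentials of order $k$ form the
polynomial ring over $\K$ in the variables $x_{ij}=d^jx_i$, where $1\leq i\leq n$
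and $1\leq j\leq k$. For an exponent $\alpha=(\alpha_{ij})$ set
\[
|\alpha_i|=\sum_j\alpha_{ij},\qquad |\alpha|=\sum_i|\alpha_i|,\qquad
\|\alpha\|=\sum_{i,j}j\,\alpha_{ij}.
\]
We call $|\alpha|$ the \emph{degree} and $\|\alpha\|$ the \emph{weight}. Let
$\Lambda$ be the set of exponents of weight $N$. As $N\to\infty$,
\begin{equation}\label{eq:rank}
\rho=\#\Lambda\sim\frac{N^{nk-1}}{(k!)^n(nk-1)!}.
\end{equation}

\begin{defi}
The sheaf $\E_{k,N}$ consists of the local sections $P$ of
$E_{k,N}\Omega_X(\log D)$ such that $t\mapsto P(j_k\gamma(t))$ is holomorphic for
every germ $\gamma$ of orbifold curve in the domain of $P$.
\end{defi}

For fixed $k$, these sheaves form a graded $\cO_X$-algebra.

\begin{exem}\label{ex:m2}
Give $\{z=0\}$ multiplicity $2$ and consider, with ordinary derivatives,
\[
P=\frac{(2zz''-z'^2)^3}{z^4}.
\]
If $z(t)$ vanishes to order $2$, then $2zz''-z'^2$ vanishes to order at least $3$,
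so $P$ is holomorphic. If $z(t)$ vanishes to order $e\geq3$, then $P$ has order
$2e-6\geq0$. Hence $P$ is a section of $\E_{2,6}$. It contains the term
$z'^6/z^4$, whereas \eqref{eq:cdr} allows only $z'^6/z^3$. Note that $P$ is
unbounded along $z=t^{5/2}$. Our results concern holomorphic curves, and not the
multivalued correspondences also considered in \cite{CDR}.
\end{exem}

\subsection{Frames}
Let $\Gamma\subset X$ be a prime divisor and $m_\Gamma$ its multiplicity, with
$m_\Gamma=1$ if $\Gamma\not\subset D$. Choose $z_1,\dots,z_n\in\K$ that are \'etale
coordinates at the generic point of $\Gamma$, with $z_1$ an equation of $\Gamma$.
For $e\in\Z_{\geq1}\cup\{\infty\}$, define the \emph{frame} $\xi=(\xi_{ij})$ of
type $(\Gamma,e)$ by
\[
\sum_{j\geq1}\xi_{1j}t^j
=e\Bigl(\Bigl(\frac{z_1(\gamma(t))}{z_1(\gamma(0))}\Bigr)^{1/e}-1\Bigr),
\qquad \xi_{ij}=d^jz_i\quad(i\geq2).
\]
For $e=\infty$ this means $\xi_{1j}=d^j\log z_1$. For finite $e$, on the local cover
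$z_1=w^e$, it means $\xi_{1j}=e\,d^jw/w$. In all cases $\xi_{ij}$ is a rational jet
differential on $X$ of weight $j$, logarithmic at the generic point of $\Gamma$.

Taylor's formula gives functions $c_{i\nu}\in\K$ such that
\begin{equation}\label{eq:taylor}
\sum_{j\geq1}\xi_{ij}t^j=\sum_{\nu\in\Z_{\geq0}^n\setminus0}c_{i\nu}
\prod_{l=1}^n\Bigl(\sum_{j\geq1}x_{lj}t^j\Bigr)^{\nu_l}.
\end{equation}
The part of degree one of $\xi_{ij}$ is $\sum_lc_{il}x_{lj}$, where the matrix
$(c_{il})$ does not depend on $j$. Its determinant $J$ satisfies
\begin{equation}\label{eq:J}
J\,dx_1\wedge\dots\wedge dx_n=\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_n .
\end{equation}
The other terms of $\xi_{ij}$ involve only orders less than $j$. So the $\xi_{ij}$
are also free generators of the $\K$-algebra of rational jet differentials.

\subsection{A criterion in codimension one}
Put $S(m)=\{m,\dots,2m-1\}$ for finite $m$, and $S(\infty)=\{\infty\}$.

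\begin{prop}\label{pr:crit}
Let $U\subset X$ be Zariski open and let $P$ be a rational jet differential of
order $k$ and weight $N$. Then $P$ is a section of $\E_{k,N}$ over $U$ if and only
if, for every prime divisor $\Gamma$ meeting $U$ and every $e\in S(m_\Gamma)$, the
expansion $P=\sum p_\alpha\xi^\alpha$ in the frame of type $(\Gamma,e)$ satisfies
\begin{equation}\label{eq:crit}
\ord_\Gamma p_\alpha\geq|\alpha_1|/e\qquad\text{for all }\alpha .
\end{equation}
In that case \eqref{eq:crit} holds for every integer $e\geq m_\Gamma$.
\end{prop}

\begin{proof}
For $e=\infty$, condition \eqref{eq:crit} says that $P$ is logarithmic along
$\Gamma$. For finite $e$, it says that the pull-back of $P$ by $z_1=w^e$ has no pole
along $w=0$, and it implies that $P$ is logarithmic along $\Gamma$.

Suppose that this pull-back has a pole, for some finite $e\geq m_\Gamma$. Over a
general point of $\{w=0\}$, choose a jet with $dw\neq0$ at which the leading polar
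coefficient is nonzero. Along a germ with this jet, $P$ has a pole. The image of
this germ in $X$ is an orbifold curve. This proves necessity and the last assertion.

Conversely, assume \eqref{eq:crit}. By Hartogs' theorem, $P$ is a section of
$E_{k,N}\Omega_X(\log D)$ over $U$. It is holomorphic along any germ that meets a
single component $\Delta_i$ with order $e\in S(m_i)$, since such a germ lifts to
the local cover of degree $e$.

Let now $\gamma$ be any orbifold germ. Take coordinates centered at $\gamma(0)$ in
which $D=\{z_1\cdots z_r=0\}$. The multiplicities $m_1,\dots,m_r$ are finite. On a
small closed disc we have $z_i\circ\gamma=t^{a_i}u_i(t)$ for $i\leq r$, where
$a_i\geq m_i$ and $u_i$ has no zero. Write $a_i=\sum_le_{il}$ with
$e_{il}\in S(m_i)$, and choose pairwise distinct complex numbers $\tau_{il}$. Define
$\gamma_s$ by
\[
z_i\circ\gamma_s=u_i(t)\prod_l(t-s\tau_{il})^{e_{il}}\qquad(i\leq r),
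\]
leaving the other coordinates unchanged. For small $s\neq0$, every contact of
$\gamma_s$ with $D$ is of the kind just treated. Hence $P(j_k\gamma_s)$ is
holomorphic on the disc. As $s\to0$ it converges to $P(j_k\gamma)$ uniformly on the
boundary circle. By Cauchy's formula, $P(j_k\gamma)$ has no pole.
\end{proof}

\subsection{Initial forms}
For a nonzero rational jet differential $P$, let $\ini(P)$ be its homogeneous part
of lowest degree $d$ in the $x_{ij}$. Identify $x_{ij}$ with $dx_i$ in the $j$th
copy of $\Omega_X$. Then $\ini(P)$ becomes a rational section of
$S^d(\Omega_X^{\oplus k})$. By \eqref{eq:taylor}, it can be computed in any frame:
one takes the part of lowest degree and replaces $\xi_{ij}$ by the form $\xi_{i1}$
in the $j$th copy.

For a prime divisor $\Gamma$ of multiplicity $m$, let $R_\Gamma$ be the discrete
valuation ring $\cO_{X,\Gamma}[z_1^{1/m}]$, with the convention $z_1^{1/\infty}=1$.
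We extend $\ord_\Gamma$ to its fraction field, with rational values. Let
$\Omega_\Gamma$ be the free $R_\Gamma$-module with basis
\[
z_1^{1/m}\,dz_1/z_1,\ dz_2,\ \dots,\ dz_n .
\]
These forms generate the orbifold cotangent bundle $\Omega_{\pi,\Delta}$ at the
generic points above $\Gamma$, for any adapted covering $\pi$ \cite[\S3.2]{CDR}. The
case $e=m$ of \eqref{eq:crit} gives the following.

\begin{lemm}\label{le:ini}
If $P\neq0$ is a section of $\E_{k,N}$ at the generic point of $\Gamma$, then
$\ini(P)\in S^d(\Omega_\Gamma^{\oplus k})$.\qed
\end{lemm}

\section{The vanishing theorem}

We use the lemma on logarithmic derivatives in the following classical form (see
\cite{NW,Ru}). Let $Q$ be a global section of $E_{k,N}\Omega_X(\log D)$ and let
$f\colon\C\to X$ be a curve not contained in $D$. Then
\[
m\bigl(r,Q(j_kf)\bigr)=O(\log^+T_f(r)+\log r)
\]
outside a set of radii of finite measure.

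\begin{prop}\label{pr:van}
Let $P$ be a global section of $E_{k,N}\Omega_X(\log D)\otimes A^{-1}$, with $A$
ample and $N\geq1$. Let $f\colon\C\to X$ be a curve not contained in $D$. If
$P(j_kf)$ has no pole, then it vanishes identically. More precisely, this holds
provided that $P(j_k(f\circ\varphi))$ has no pole for any nonconstant entire
function $\varphi$, and it is in this form that we prove and use the statement.
\end{prop}

The hypothesis on all $\varphi$ is satisfied when $P$ is a section of
$\E_{k,N}\otimes A^{-1}$ and $f$ is an orbifold curve, because $f\circ\varphi$ is
again an orbifold curve.

\begin{proof}
Replacing $P$ by a power, assume that $A$ is very ample. Suppose that
$P(j_kf)(t_0)\neq0$ at some $t_0$ with $f(t_0)\notin D$. Then $f$ is nonconstant.
Choose a transcendental entire function $\varphi$ with the same $k$-jet at $t_0$ as
the identity. The curve $g=f\circ\varphi$ is transcendental and
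$P(j_kg)\not\equiv0$.

Let $s_0,\dots,s_q$ be a basis of $H^0(X,A)$. The entire functions
$g_l=(s_lP)(j_kg)$ are homogeneous coordinates of $g$. Therefore
\[
T_g(r)\leq\sum_lm(r,g_l)+O(1)=O(\log^+T_g(r)+\log r)
\]
outside a set of finite measure. This forces $g$ to be rational, a contradiction.
\end{proof}

\section{Existence of orbifold jet differentials}

In this section we prove the lower bound in Theorem~\ref{th:B}. For a $\Q$-divisor
$B$, write
\[
H^0(B)=\{a\in\K^*:\dv a+B\geq0\}\cup\{0\}.
\]
We use two standard facts \cite{Laz}: the quotient $n!\,h^0(MB)/M^n$ tends to
$\vol(B)$ as $M\to\infty$, and the volume is continuous. We put
\[
K=\dv(dx_1\wedge\dots\wedge dx_n),\qquad L=K+\Delta-F .
\]

\subsection{Typical monomials}
Give $\Lambda$ the uniform probability measure. A property is \emph{typical} if it
holds with probability $1-o(1)$.

\begin{lemm}\label{le:conc}
Let $T_k\subset\{1,\dots,k\}$ be sets with $h_k^{-1}\sum_{j\in T_k}1/j\to\theta$.
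Then, for each $i$,
\[
\mathbb E\,\Bigl|\frac1M\sum_{j\in T_k}\alpha_{ij}-\theta\Bigr|^2=o(1).
\]
Moreover $\limsup_N\mathbb E\,(|\alpha|/M)^{n+1}$ is bounded independently of $k$.
\end{lemm}

\begin{proof}
Put $r=nk$. Eliminating $\alpha_{11}$ identifies $\Lambda$ with the set of lattice
points of a dilated simplex. So, as $N\to\infty$, the vector $(j\alpha_{ij}/N)$
converges in law to a uniform point $(y_{ij})$ of the simplex
$\{y\geq0,\ \sum y_{ij}=1\}$. Its moments are
\[
\mathbb E\,y_{ij}^q=\frac{q!}{r(r+1)\cdots(r+q-1)}\leq\frac{q!}{r^q},
\]
and the product of two distinct coordinates has mean $1/(r(r+1))$. Hence each
coordinate has mean $1/r$ and variance at most $1/r^2$, and the covariances are
negative.

The variable $\alpha_{ij}/M$ tends in law to $ry_{ij}/(jh_k)$. In the limit, the sum
in the statement therefore has mean $h_k^{-1}\sum_{T_k}1/j$ and variance at most
$h_k^{-2}\sum_j1/j^2$, which tends to zero. The last assertion follows from the
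moment bound and Minkowski's inequality.
\end{proof}

\begin{lemm}\label{le:count}
Fix an effective divisor $G$, a rational number $\delta>0$ and a constant $C$. Let
$B_\alpha\leq ML+b_\alpha G$ be $\Q$-divisors indexed by $\Lambda$. Assume that
$0\leq b_\alpha\leq C(M+|\alpha|)$ always, and that $b_\alpha\leq\delta M$
typically. Then
\[
\sum_{\alpha\in\Lambda}h^0(B_\alpha)\leq
\rho\,\frac{M^n}{n!}\bigl(\vol(L+\delta G)+o(1)\bigr).
\]
\end{lemm}

\begin{proof}
A typical term is at most $h^0(M(L+\delta G))$. Every term is at most
$C'(M+|\alpha|)^n$, with $C'$ independent of $k$ and $N$. By H\"older's inequality
and Lemma~\ref{le:conc}, the remaining terms contribute $\rho M^no(1)$.
\end{proof}

Fix a rational number $0<\varepsilon<1$ and put
$M'=\lfloor(1-\varepsilon)M\rfloor$. Let $(X_{ij})$ be an $n\times k$ matrix of
indeterminates, where $X_{ij}$ has weight $j$. Let $I\subset\C[X_{ij}]$ be the span
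of the polynomials of weight $N$ of the form
\[
(\text{a product of $M'$ minors of size $n$})\times
(\text{a monomial of degree at most }2n\varepsilon M).
\]

\begin{lemm}\label{le:minors}
One has $\dim I=(1-o(1))\rho$.
\end{lemm}

\begin{proof}
Use the lexicographic order with $X_{11}>\dots>X_{1k}>X_{21}>\dots>X_{nk}$. The
minor on the columns $j_1<\dots<j_n$ has leading monomial
$X_{1j_1}\cdots X_{nj_n}$. Call such a monomial a \emph{diagonal}.

Choose an integer $q$ with $(q-n+1)/q>1-\varepsilon$. Cut $\{1,\dots,k\}$ into $q$
consecutive intervals at the points $k^{1/q},\dots,k^{(q-1)/q}$. We apply
Lemma~\ref{le:conc} to each interval, with $\theta=1/q$. It shows that a typical
monomial $X^\alpha$ has at least $M'/(q-n+1)$ factors from each row in each
interval, and that $|\alpha|-nM'\leq2n\varepsilon M$.

For $b=0,\dots,q-n$, form diagonals by taking the factor of row $i$ from the
interval numbered $b+i$. Different values of $b$ use different factors. Thus
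$X^\alpha$ is a product of $M'$ diagonals and of a monomial of degree at most
$2n\varepsilon M$. It is then the leading monomial of an element of $I$. Polynomials
with distinct leading monomials are linearly independent.
\end{proof}

\subsection{Changing frames}
Let $\Sigma$ be the finite set of prime divisors that occur in $K$, in $\Delta$, in
$F$, or among the poles of the $x_i$. Consider the frames of type $(\Gamma,e)$ with
$\Gamma\in\Sigma$ and $e\in S(m_\Gamma)$. Add to them the system $(x_{ij})$ itself,
with $J=1$. This gives a finite list of $s$ frames, and $s$ does not depend on
$\varepsilon$, $k$ or $N$.

The next lemma is the key point. The poles created by a change of frame are
controlled by the \emph{excess of degree}, which is typically small. They do not
depend on the weight.

\begin{lemm}\label{le:change}
There is an effective divisor $G$, independent of $\varepsilon$, $k$ and $N$, with
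the following property. For every frame $\xi$ of the list and every $Q\in I$,
\[
J^{-M'}Q(\xi)=\sum_{\alpha\in\Lambda,\ |\alpha|\geq nM'}q_\alpha x^\alpha
\qquad\text{with}\quad q_\alpha\in H^0\bigl((|\alpha|-nM')G\bigr).
\]
\end{lemm}

\begin{proof}
It suffices to treat one frame, of type $(\Gamma,e)$. Write
$\partial_l=\partial/\partial x_l$. In \eqref{eq:taylor}, the function
$\nu!\,c_{i\nu}$ is obtained from one of the $c_{il}$ by applying $|\nu|-1$
operators. These are of the form $\partial_l$ if $i\geq2$, and of the form
$\partial_l+e^{-1}\partial_lz_1/z_1$ if $i=1$.

These are finitely many first order operators with rational coefficients. Along any
prime divisor, a regular vector field raises the order of a pole by at most one.
So there is an effective divisor $G_0$ such that $c_{il}\in H^0(G_0)$ and each
operator maps $H^0(aG_0)$ into $H^0((a+1)G_0)$ for all $a\geq0$. Hence
$c_{i\nu}\in H^0(|\nu|G_0)$. In other words, for all $i$ and $j$, the part of degree
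$d$ of $\xi_{ij}$ has coefficients in $H^0(dG_0)$.

Let $G_1$ be the divisor of zeros of $J$, and put $G=(n+1)G_0+G_1$. Consider a minor
of size $n$ of $(\xi_{ij})$, divided by $J$. It has no term of degree less than $n$.
Its part of degree $n$ is the corresponding minor of $(x_{ij})$, which has constant
coefficients. For $d\geq1$, its part of degree $n+d$ has coefficients in
\[
H^0((n+d)G_0+G_1)\subset H^0(dG).
\]
Multiplying $M'$ such expressions by a monomial in the $\xi_{ij}$ gives the result.
\end{proof}

\subsection{The lower bound}
Enlarge $G$ so that it contains every $\Gamma\in\Sigma$ and satisfies
$G\geq\pm(K+\Delta)$. Put $b=\lceil2n\varepsilon M\rceil+1$ and
$\delta=(2n+2)\varepsilon$. Define
\begin{align*}
V&=H^0\bigl(M'(K+\Delta)-MF-bG\bigr),\\
W&=\bigoplus_{\alpha\in\Lambda,\ |\alpha|\geq nM'}
H^0\bigl(M'(K+\Delta)-MF+(|\alpha|-nM')G\bigr)\,x^\alpha .
\end{align*}
For each frame $\xi$ of the list, let $W_\xi$ be the $\C$-span of the products
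$\sigma J^{-M'}Q(\xi)$ with $\sigma\in V$ and $Q\in I$. By Lemma~\ref{le:change},
$W_\xi\subset W$.

\begin{lemm}\label{le:inter}
Every $P\in\bigcap_\xi W_\xi$ is a global section of
$\E_{k,N}\otimes\cO(\lfloor-MF\rfloor)$.
\end{lemm}

\begin{proof}
We check the conditions of Proposition~\ref{pr:crit}. Let $\Gamma\notin\Sigma$. At
its generic point the $x_i$ are \'etale coordinates and the elements of $V$ are
regular. Since $P\in W_x$, it is holomorphic there.

Let $\Gamma\in\Sigma$, put $m=m_\Gamma$, and let $\xi$ be the frame of type
$(\Gamma,e)$ with $e\in S(m)$. By \eqref{eq:J},
$\ord_\Gamma J=-1-\mult_\Gamma K$. So every $\sigma\in V$ satisfies
\[
\ord_\Gamma(\sigma J^{-M'})\geq M'/m+M\mult_\Gamma F+b .
\]
With $a=\lceil M\mult_\Gamma F\rceil$, this gives
\[
\ord_\Gamma(z_1^{-a}\sigma J^{-M'})\geq M'/m+2n\varepsilon M
\geq(M'+2n\varepsilon M)/e .
\]
Each minor is linear in the first row. Hence every monomial of an element of $I$
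has $|\alpha_1|\leq M'+2n\varepsilon M$. Since $P\in W_\xi$, the differential
$z_1^{-a}P$ satisfies \eqref{eq:crit}.
\end{proof}

\begin{prop}\label{pr:lower}
One has
$h^0(X,\E_{k,N}\otimes\cO(\lfloor-MF\rfloor))\geq
\rho\frac{M^n}{n!}(\vol(L)-o(1))$.
\end{prop}

\begin{proof}
For large $M$, the space $V$ contains $H^0(M(L-\delta G))$. The $\xi_{ij}$ are
algebraically independent over $\K$, so Lemma~\ref{le:minors} gives
\[
\dim W_\xi=\dim V\cdot\dim I\geq
\rho\,\frac{M^n}{n!}\bigl(\vol(L-\delta G)-o(1)\bigr).
\]
Lemma~\ref{le:count}, applied with $b_\alpha=M-M'+(|\alpha|-nM')^+$, gives
\[
\dim W\leq\rho\,\frac{M^n}{n!}\bigl(\vol(L+\delta G)+o(1)\bigr).
\]
Codimension in $W$ is subadditive under intersection. Therefore
\[
\dim\bigcap_\xi W_\xi\geq\rho\,\frac{M^n}{n!}
\bigl(s\vol(L-\delta G)-(s-1)\vol(L+\delta G)-o(1)\bigr).
\]
By Lemma~\ref{le:inter}, this bounds the number of sections from below for every
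$\varepsilon$. Since $s$ and $G$ are fixed, we conclude by letting
$\varepsilon\to0$.
\end{proof}

\section{Upper bounds and non-existence}

\subsection{Proof of Theorem~\ref{th:B}}
It remains to prove the upper bound. For each prime divisor $\Gamma$, the module
$\Omega_\Gamma$ has a triangular basis
\[
\eta_i=\sum_{l\leq i}a_{il}\,dx_l\qquad(1\leq i\leq n),
\]
with coefficients in the fraction field of $R_\Gamma$. For $\Gamma\notin\Sigma$ we
take $\eta_i=dx_i$. Define $\Q$-divisors
\[
L_i=-\sum_\Gamma\ord_\Gamma(a_{ii})\,\Gamma .
\]
The form $\eta_1\wedge\dots\wedge\eta_n$ has order $-(1-1/m_\Gamma)$ along $\Gamma$.
Hence $\sum_iL_i=K+\Delta$.

Order the monomials by declaring $x^\alpha\succ x^\beta$ when $|\alpha|<|\beta|$.
Break ties by a lexicographic order in which $x_{ij}\succ x_{lj}$ for $i>l$. Let $P$
be a nonzero section of $\E_{k,N}\otimes\cO(\lfloor-MF\rfloor)$, viewed as a rational
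jet differential, and let $p\,x^\alpha$ be its leading term. It is also the leading
term of $\ini(P)$.

Fix $\Gamma$. By Lemma~\ref{le:ini}, $\ini(P)$ is a combination of monomials
$\eta^\beta$ with coefficients of order at least $M\mult_\Gamma F$. The leading term
of $\eta^\beta$ is $\prod_ia_{ii}^{|\beta_i|}\,x^\beta$. These leading monomials are
distinct, so
\[
\ord_\Gamma p\geq M\mult_\Gamma F+\sum_i|\alpha_i|\ord_\Gamma a_{ii}.
\]
Thus $p\in H^0(\sum_i|\alpha_i|L_i-MF)$. Filtering the sections by their leading
exponent, we obtain
\[
h^0\bigl(X,\E_{k,N}\otimes\cO(\lfloor-MF\rfloor)\bigr)\leq
\sum_{\alpha\in\Lambda}h^0\Bigl(ML+\sum_i(|\alpha_i|-M)L_i\Bigr).
\]
Choose $G\geq\pm L_i$ for all $i$, and put
$b_\alpha=\sum_i\bigl||\alpha_i|-M\bigr|$. By Lemma~\ref{le:conc},
Lemma~\ref{le:count} applies for every $\delta>0$. Together with
Proposition~\ref{pr:lower}, this proves the first formula. The second follows from
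\eqref{eq:rank}.\qed

\begin{rema}
The upper bound used only the case $e=m_\Gamma$ of \eqref{eq:crit}. It therefore
holds for the larger sheaf of differentials that are holomorphic along
\emph{divisible} orbifold curves. On a pair of general type, the two notions of
orbifold curve thus have asymptotically the same number of jet differentials.
\end{rema}

\subsection{Proof of Theorem~\ref{th:A}}
If $K_X+\Delta$ is big, choose an ample $\Q$-divisor $F$ such that $K_X+\Delta-F$ is
still big. For large $k$ and then large $N$, Theorem~\ref{th:B} gives a nonzero
section of $\E_{k,N}\otimes A^{-1}$, where $A=\cO(\lceil MF\rceil)$ is ample. By
Proposition~\ref{pr:van}, any such section vanishes on all orbifold entire curves.

Conversely, let $P$ be a nonzero section of $\E_{k,N}\otimes A^{-1}$, and let $\pi$
be an adapted covering. By Lemma~\ref{le:ini} and Hartogs' theorem, $\ini(P)$ yields
a nonzero section of $\Omega_{\pi,\Delta}^{\otimes d}\otimes\pi^*A^{-1}$ for some
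$d\geq1$. Campana and P\u{a}un \cite{CP} proved that the existence of such a
section, with $A$ ample, implies that $K_X+\Delta$ is big (see also
\cite[\S4.2]{CDR}).\qed

\subsection{K3 surfaces}
Theorem~\ref{th:A} applies to $(X,\frac12D)$ for every smooth ample curve $D$ on a
K3 surface. For the smaller algebra \eqref{eq:cdr}, vanishing on general K3 pairs is
obtained in \cite[\S6.3]{CDR} by deformation from Kummer surfaces, and an argument
without deformation is asked for. The following one works under a semistability
hypothesis.

\begin{prop}
Let $D$ be a smooth ample curve on a K3 surface $X$, and assume that $\Omega_X|_D$
is semistable. Then the algebra \eqref{eq:cdr} of $(X,\frac12D)$ has no nonzero
section vanishing on an ample divisor.
\end{prop}

\begin{proof}
Suppose there is one. Take its leading term for the filtration of
\cite[\S3.5]{CDR}, and then the product of the Galois conjugates of that term. This
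gives a nonzero section of $S^l\Omega_X(\log D)\otimes T$, where
$T=\Omega_X^{\otimes q}\otimes A^{-1}$ with $A$ ample.

Filter $S^l\Omega_X(\log D)$ by the order of the pole along $D$. The first step is
$S^l\Omega_X$, and the successive quotients are
$(dz/z)^i\cdot S^{l-i}\Omega_X|_D\simeq S^{l-i}\Omega_X|_D$ for $1\leq i\leq l$.
Tensored with $T$, these quotients are semistable of negative degree, so they have
no section. The same holds for $(S^l\Omega_X\otimes T)(-jD)|_D$ for all $j\geq0$.
Our section is therefore holomorphic and vanishes to infinite order along $D$, a
contradiction.
\end{proof}

The bundle $\Omega_X$ is stable. So, by Bogomolov's restriction theorem
\cite[Theorem~7.3.5]{HL}, the hypothesis holds on every polarized K3 surface
$(X,H)$ for all smooth $D\in|aH|$, once $a$ is large.

\section{Non-special manifolds}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Apply Theorem~\ref{th:A} to the orbifold base $(X,\Delta)$. Replacing $P$ by a
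power, assume that $A$ is very ample. For $0\neq\sigma\in H^0(X,A)$, the pull-back
$c^*(\sigma P)$ is a nonzero rational jet differential on $Y'$.

Let $E\subset Y'$ be a prime divisor that is not contracted by $u$. If
$c(E)\not\subset D$, then $c^*(\sigma P)$ is holomorphic at a general point of $E$.
Otherwise $c(E)$ is a component $\Delta_i$. Near a general point of $E$ we then have
$z_1\circ c=w^e$ with $e\geq m_i$. So $c$ factors locally through the cover of
degree $e$, on which $\sigma P$ is holomorphic by Proposition~\ref{pr:crit}.

Thus $c^*(\sigma P)$ is holomorphic in codimension one on $Y$. By Hartogs' theorem it
is holomorphic on $Y$, and hence on $Y'$. This proves the last assertion of the
theorem. Since the sections $\sigma$ generate $A$, it also shows that $c^*P$ is a
holomorphic section of $E_{k,N}\Omega_{Y'}\otimes c^*A^{-1}$.

Finally let $g\colon\C\to Y'$ be Zariski dense and put $f=c\circ g$. For every
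nonconstant entire function $\varphi$, the section
$P(j_k(f\circ\varphi))=(c^*P)(j_k(g\circ\varphi))$ has no pole. By
Proposition~\ref{pr:van}, $(c^*P)(j_kg)\equiv0$.
\end{proof}

\end{document}
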